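# Dynamic power balance at all propagation distances in weak gain and loss landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton sustained by linear gain in a lossy Kerr medium survives only if the refractive index steers it suitably between gain and loss. We study this problem for the full nonlinear Schrödinger equation with a weak complex potential. To first order the soliton parameters move with preserved volume, so every nondegenerate stationary soliton is unstable. Oscillating solitons can nevertheless stay balanced forever. We prove this under a sufficient condition that requires no symmetry or functional relation between the profiles and survives small bounded perturbations of both. For every non-analytic hot spot, including every layered one, we construct an index profile that meets the condition over an arbitrarily wide range of launch powers.

---

Pumped regions (hot spots) can sustain self-localized beams in lossy waveguides [1]. Linear gain does not saturate, so the fate of a beam depends on how the index profile $V$ guides it through the gain-loss profile $W$. Kominis [2,3] proposed the design rule $V'=C_0W$. In an effective particle model this rule yields a conserved quantity, and it was reported to make the balanced position an attractor.

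Mertens et al. [4] showed that this model omits a drift of the beam center. A Melnikov analysis suggested soliton families under the same rule [5]. Zezyulin et al. [6] gave asymptotic and numerical evidence that these families are only approximate, and the isolated exact modes they found were unstable. Wadati potentials do support families [7], whose stability has been studied numerically and variationally [8,9]. All these designs impose an exact relation between $V$ and $W$. To our knowledge, none comes with a proof that the power stays bounded at all distances in the full equation.

Below we show that static balance generically fails (Theorem 1). We then prove dynamic balance for all $z\ge0$ in an open set of landscapes (Theorem 2), and show how to reach that set from a given hot spot (Theorem 3).

## Model and Method

We consider
$$iu_z+u_{xx}+\varepsilon[V(x)-iW(x)]u+2|u|^2u=0,\qquad 0<\varepsilon=\delta^2\ll1, \tag{1}$$
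with real $V,W\in L^\infty(\mathbb R)$, and abbreviate it as $u_z=\mathcal F(u)$. We write $(f,g)=\operatorname{Re}\int\bar fg$ and $\|f\|^2=(f,f)$. The equation is globally well posed in $C(L^2)\cap L^4_{\rm loc}L^\infty$ [10].

The free solitons, with parameters $p=(q,v,y,\theta)$, are
$$S_p=e^{i\Theta}Q,\qquad Q=\eta\operatorname{sech}\eta(x-q),\qquad \eta=e^y,\qquad\Theta=\theta+\tfrac v2(x-q).$$
They have power $2\eta$ and move with $p'=X_0=(v,0,0,\eta^2+v^2/4)$. Constants are uniform for $(q,y)$ in compact sets.

**The particle model.** Put $\rho=Q^2/2\eta$ and $\langle f\rangle=\int f\rho\,dx$. The first-order equations are [4]
$$q'=v+\varepsilon G_1,\qquad v'=\varepsilon F_1,\qquad y'=\varepsilon\Gamma_1, \tag{2}$$
$$G_1=2\langle(x-q)W\rangle,\qquad F_1=-\Phi_q,\qquad\Phi=-2\langle V\rangle,\qquad\Gamma_1=2\langle W\rangle .$$
Since $\partial_y\rho=-\partial_q[(x-q)\rho]$, we have
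$$\partial_qG_1+\partial_y\Gamma_1=0. \tag{3}$$
Thus (2) preserves $dq\,dv\,dy$ for every $V$ and $W$, and it has no attracting fixed point or cycle. Under $V'=C_0W$ one has $F_1=C_0\Gamma_1$ and $\Phi_y=C_0G_1$, so both $v-C_0y$ and $v^2/2+\varepsilon\Phi$ are conserved. The attractor in the model of [2] therefore comes from omitting $G_1$. Any contraction of volume must be sought at second order.

**Second order.** Let $L_+=\eta^2-\partial_x^2-6Q^2$ and $L_-=\eta^2-\partial_x^2-2Q^2$. By [11], $L_+$ is coercive on $\{Q,(x-q)Q\}^\perp$ and $L_-$ is coercive on $\{Q_x,Q_y\}^\perp$. Let $R_\pm$ be the inverses of their compressions to these subspaces, extended by zero. The $R_\pm$ are symmetric, preserve rapid decay, and commute with $\mathcal D=\partial_q+\partial_x$.

**Lemma 1.** *There are profiles $u_p=e^{i\Theta}\psi$ and a vector field $X=X_0+(G,F,\Gamma,\sigma+vG/2)$ with the following properties.*

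- *The functions $\psi-Q,G,F,\Gamma,\sigma$ are polynomials in $(\varepsilon,v)$, divisible by $\varepsilon$, with coefficients smooth in $(q,y)$. Those of $\psi$ lie in every polynomially weighted $H^2$.*
- *The residual $X\cdot\partial_pu_p-\mathcal F(u_p)$ contains only monomials $\varepsilon^jv^k$ with $j\ge1$ and $2j+k\ge6$.*
- *To first order in $\varepsilon$ the field is (2), and $\partial_qG+\partial_vF+\partial_y\Gamma=\varepsilon^2\beta(q,y)+O(\varepsilon^2v)$. Here $\beta=\int V\mathcal B\,dx$ and*
$$\mathcal B=\frac2\eta\Big\{(\partial_y-1)\big[QR_+(WQ)\big]+\partial_q\big[QR_+((x-q)WQ)\big]+2\partial_x\big[QR_+R_-(WQ_x)\big]\Big\}. \tag{4}$$

*Proof.* The residual vanishes when
$$v\mathcal D\psi+G\psi_q+F\psi_v+\Gamma\psi_y+i\big[\sigma+\tfrac F2(x-q)\big]\psi=i(\psi_{xx}-\eta^2\psi+2|\psi|^2\psi)+\varepsilon(W+iV)\psi. \tag{5}$$
We solve (5) in formal series $\psi=Q+\sum_{j\ge1,k\ge0}\varepsilon^jv^k(a_{jk}+ib_{jk})$, with the normalization
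$$\|\psi\|^2=2\eta,\qquad\int(x-q)|\psi|^2=\operatorname{Im}\int\bar\psi\psi_x=(\operatorname{Im}\psi,Q_y)=0.$$
At order $\varepsilon^jv^k$, terms with smaller $2j+k$ prescribe
$$L_-b_{jk}+G_{jk}Q_x-\Gamma_{jk}Q_y,\qquad L_+a_{jk}+\big[\sigma_{jk}+\tfrac12F_{jk}(x-q)\big]Q,$$
together with $(a_{jk},Q)$, $(a_{jk},(x-q)Q)$, $(b_{jk},Q_x)$ and $(b_{jk},Q_y)$. Coercivity makes this system uniquely solvable. We truncate at $2j+k\le5$.

Pairing (5) with $\psi$, $(x-q)\psi$ and $-i\psi_x$ gives, as formal series,
$$\eta\Gamma=\varepsilon\!\int\! W|\psi|^2,\qquad\eta G=\varepsilon\!\int\!(x-q)W|\psi|^2,\qquad\eta F=\varepsilon\!\int\!\big[2W\operatorname{Im}\bar\psi\psi_x-V(|\psi|^2)_x\big]. \tag{6}$$
The leading terms are (2). By (3), $\beta=\partial_y\Gamma_{20}+\partial_qG_{20}+F_{21}$.

For smooth profiles, (5) gives
$$a_{10}=R_+(VQ),\quad b_{10}=-R_-(WQ),\quad a_{11}=R_+R_-(W'Q),\quad b_{11}=R_-R_+(V'Q).$$
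Inserting $a_{10}$ in (6) produces the first two terms of (4). Since $(V'Q,a_{11})=(b_{11},W'Q)$, we also get
$$\eta F_{21}=2(V'Q,a_{11})-2(b_{11},W'Q+2WQ_x)=-4(b_{11},WQ_x),$$
which produces the third. Mollification and dominated convergence extend (4) to bounded profiles. ∎

**Radiation.** Trapped solitons have angles $v=\delta w$ with $w=O(1)$. We use symplectically orthogonal modulation, as for real potentials [12], with
$$\mathcal N_p=\{r:(r,i\partial_pS_p)=0\}.$$
The main task is to show that the radiation feels only the background loss, however large the gain is compared with it.

**Lemma 2.** *Let $W\le-\gamma<0$ for large $|x|$. Fix $K>0$ and a compact range of $(q,w,y)$. Let $\varepsilon$ be small and $\|u(0)-S_{p_0}\|\le K\varepsilon$. As long as the parameters stay in that range, $u=u_{p(z)}+r$ with $p(0)=p_0+O(\varepsilon)$, $\|r\|\le C\varepsilon$ and*
$$\int_{z_1}^{z_2}|p'-X(p)|\,dz\le C\varepsilon+C\varepsilon^3(z_2-z_1). \tag{7}$$

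*Proof.* *Step 1: transformation to free waves.* Put $t=\eta\tanh\eta(x-q)$, $B=\partial_x+t$ and $M=\eta^2-\partial_x^2$. Direct computation gives $B^*B=L_-$, $BB^*=M$ and $BL_+B^*=B^*MB$. These imply the known identity $B^2L_+L_-=M^2B^2$ [13,14]. For real $a,b$ define
$$T(a+ib)=M^{-2}B^2L_+a+iM^{-1}B^2b,\qquad T_p=e^{i\Theta}Te^{-i\Theta}.$$

Let $\mathcal A_p$ be the linearization of $\mathcal F|_{\varepsilon=0}$ at $S_p$. In the soliton frame the linearized equation is $a_z=L_-b$, $b_z=-L_+a$, so the identity gives
$$T_p\mathcal A_p+X_0\cdot\partial_pT_p=i\partial_x^2T_p .$$
Since $\ker B^2=\operatorname{span}\{Q,(x-q)Q\}$, the kernel of $T_p$ is the tangent space spanned by $\partial_pS_p$.

We have $M^{-1}B^2=-1+2M^{-1}(\eta^2+t\partial_x)$. The operator $M^{-2}B^2L_+$ differs from this by $M^{-2}$ times a second-order operator with exponentially decaying coefficients. Hence $T_p$ is norm-smooth in $p$, and $T_p+1$ maps $L^2$ to $H^1$.

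Modulo compact operators, $t$ commutes with $M^{-1}$ and $M^{-1}\partial_x$, and in products with them $t^2$ can be replaced by $\eta^2$. Moreover
$$\Big|{-1}+\frac{2(\eta^2+itk)}{\eta^2+k^2}\Big|=1\qquad\text{when }t^2=\eta^2 .$$
Therefore $K_p=T_p^*T_p-1$ is compact, and so is $\partial_pK_p$. It follows that $\|T_pr\|\asymp\|r\|$ on $\mathcal N_p$.

Put $\chi=(1+|x|)^{-1}$. For each $\kappa>0$,
$$\|\chi r\|+\|K_pr\|+\|\partial_pK_p\,r\|\le\kappa\|r\|+C_\kappa\|T_pr\|_\infty,\qquad r\in\mathcal N_p. \tag{8}$$
Otherwise there would be unit vectors $r_n$ and convergent parameters with $\|T_{p_n}r_n\|_\infty\to0$ and the left side at least $\kappa$. Any weak limit of $r_n$ lies in $\mathcal N_p\cap\ker T_p=\{0\}$. The left side then tends to zero, because $\chi r=-\chi T_pr+\chi(T_p+1)r$ and $\chi(T_p+1)$ is compact. This is a contradiction.

*Step 2: differential inequalities.* Choose $p(z)$ by the implicit function theorem so that $r\in\mathcal N_p$. Set
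$$e=p'-X(p),\qquad\varphi=T_pr,\qquad N=\|\varphi\|,\qquad\mu=\|\varphi\|_\infty .$$
Then $\|r\|_\infty\le\mu+CN$ and $N(0)\le K_1\varepsilon$. We work under the bootstrap assumption $N\le3K_1\varepsilon$. The remainder satisfies
$$r_z=\mathcal A_pr+\varepsilon(W+iV)r+n-e\cdot\partial_pu_p+O(\varepsilon^3),\qquad |n|\le C\chi(\varepsilon|r|+|r|^2)+C|r|^3.$$

Differentiate the orthogonality conditions. The terms from $\mathcal A_p$ and $X_0$ cancel, because the free linearized flow preserves the symplectic form and the tangent spaces. This leaves
$$|e|\le C(\varepsilon N+\mu N^2+\varepsilon^3). \tag{9}$$

Since $T_p\partial_pu_p=O(\varepsilon)$, we obtain $\varphi_z=i\varphi_{xx}+f$ with
$$f=(p'-X_0)\cdot\partial_pT_p\,r+T_p[\varepsilon(W+iV)r+n]+O(\varepsilon|e|+\varepsilon^3).$$
Here $|p'-X_0|\le C\varepsilon+|e|$ and $\|n\|\le C\varepsilon(\|\chi r\|+\mu+\mu^2+\varepsilon N)$. To estimate $NN'=(\varphi,f)$ we use
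$$2(\varphi,\partial_pT_p\,r)=(r,\partial_pK_p\,r),$$
$$(\varphi,T_p(W+iV)r)\le-\gamma\|r\|^2+C\|\chi r\|^2+C\|K_pr\|\,\|r\|.$$
Applying (8) with small $\kappa$ gives
$$N'\le-c\varepsilon N+C\varepsilon(\mu+\mu^2)+C\varepsilon^3,\qquad\|f\|\le C\varepsilon(N+\mu+\mu^2)+C\varepsilon^3. \tag{10}$$

*Step 3: dispersion.* On an interval of length at most $1/\delta$ starting at $z_0$, let $N_*=\sup N+\|\mu\|_{L^4}$. The Strichartz estimate [10] states that $N_*\le C(N(z_0)+\int\|f\|\,dz)$. By Hölder's inequality,
$$\varepsilon\int(\mu+\mu^2)\,dz\le\delta^{5/4}N_*+\delta^{3/2}N_*^2.$$
A continuity argument then gives $N_*\le C(N(z_0)+\delta^5)$. On this interval (10) yields
$$N(z)\le\big(e^{-c\varepsilon(z-z_0)}+C\delta^{5/4}\big)N(z_0)+C\delta^5 .$$
Over a full interval the damping, of order $\delta$, dominates $\delta^{5/4}$. Iteration gives
$$N(z)\le2e^{-c'\varepsilon z}N(0)+C\varepsilon^2,$$
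which closes the bootstrap. Each interval contributes $O(\delta^{21/4})$ to $\int\mu N^2dz$, so integrating (9) proves (7). ∎

**The gain flux.** In the variables $(q,w,y)$ and $\tau=\delta z$, the field $X$ becomes $Z=Z_0+\delta Z_1+\cdots$, where
$$Z_0=(w,-\Phi_q,0),\qquad Z_1=(G_1,0,\Gamma_1),\qquad\operatorname{div}Z=\delta^3\beta+O(\delta^4).$$
At a point on a nonconstant periodic orbit of $Z_0$, let $J$ be the area enclosed by the orbit in the $(q,w)$ plane. Define the *gain flux*
$$H=\iint_{\text{inside the orbit}}\Gamma_1\,dq\,dw .$$
Averaging $Z_1$ over the orbit gives the Hamiltonian system
$$\dot y=\partial_JH,\qquad\dot J=-\partial_yH. \tag{11}$$
The first equation follows by differentiating $H$. The second is the divergence theorem for $Z_1$ on a tube of constant $J$. That such a flux is an adiabatic invariant is known for general volume-preserving flows [15].

A *cell* is a compact region $\Omega$ whose boundary is a connected regular level surface $H=h$, consisting of periodic orbits of $Z_0$. We assume $H>h$ just inside; otherwise replace $H$ by $-H$. Cells persist under $C^3$-small changes of $\Phi$ and $\Gamma_1$, and their boundaries move by at most a constant times the change.

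**Lemma 3.** *Let $\Omega$ be a cell with $\int_\Omega\beta\,dq\,dw\,dy\neq0$. In a fixed thin shell around $\partial\Omega$ there is a smooth function $\mathcal H=H+O(\delta)$ with*
$$Z\cdot\nabla\mathcal H=\delta^3c_3(H)+O(\delta^4),$$
*where $c_3$ is nonzero and has the sign opposite to $\int_\Omega\beta$.*

*Proof.* Every smooth function on the shell can be written as
$$c(H)+Z_1\cdot\nabla\alpha+Z_0\cdot\nabla\zeta,\qquad Z_0\cdot\nabla\alpha=0.$$
To see this, average the function over the orbits of $Z_0$. Let $c(H)$ be the mean of that average over the closed orbits of (11), and integrate along those orbits to find $\alpha$. The remainder has zero mean on the orbits of $Z_0$, and integrating along them gives $\zeta$.

By (11), $Z_1\cdot\nabla H=Z_0\cdot\nabla\zeta_1$ for some $\zeta_1$. Start from $\mathcal H=H-\delta\zeta_1$. Decompose the $\delta^2$ coefficient of $Z\cdot\nabla\mathcal H$ as above, and subtract $\delta\alpha_2+\delta^2\zeta_2$ from $\mathcal H$. Then $Z\cdot\nabla\mathcal H=\delta^2c_2(H)+O(\delta^3)$.

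The divergence theorem gives
$$\int_{\mathcal H=s}\frac{Z\cdot\nabla\mathcal H}{|\nabla\mathcal H|}\,dS=-\delta^3\int_{\text{inside}}\beta+O(\delta^4),$$
so $c_2=0$. Repeat the step at order $\delta^3$. The same identity then gives the sign of $c_3$. ∎

## Results and Discussion

We begin with stationary beams. These bifurcate from zeros of $(F_1,\Gamma_1)$, the Melnikov vector of [5].

**Theorem 1.** *Suppose that $F_1=\Gamma_1=0$ at $(q_0,y_0)$, and that $\Delta=\det\partial(F_1,\Gamma_1)/\partial(q,y)\ne0$ there. For small $\varepsilon$, Eq. (1) has a stationary soliton $Ue^{i\omega z}$ near the corresponding $Q$, locally unique up to phase. Its linearization has an eigenvalue with $\operatorname{Re}\lambda>\kappa\varepsilon$, where $\kappa>0$ is independent of $\varepsilon$.*

*Proof.* Put $\omega=\eta^2$ and apply the Lyapunov–Schmidt reduction with kernel $\{Q_x,iQ\}$. After division by $\varepsilon$, the two bifurcation equations reduce at $\varepsilon=0$ to $F_1=\Gamma_1=0$. The implicit function theorem gives $U$ and $\omega$.

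Write $U=u_p+r$ with $r\in\mathcal N_p$, and let $\tilde X=X-\omega\partial_\theta$. Then $r$ (in $H^2$), $v$ and $\tilde X(p)$ are $O(\varepsilon)$. Let $\mathcal L_\varepsilon$ be the linearization at $U$ in the rotating frame. The stationary equation reads
$$\tilde X\cdot\partial_pu_p+\mathcal L_0r=O(\varepsilon^2).$$
Zero is an isolated eigenvalue of $\mathcal L_0$. Its generalized eigenspace is the four-dimensional tangent space, and $\mathcal L_0$ is invertible on the symplectic complement [11]. Hence $r$ and $\tilde X(p)$ are $O(\varepsilon^2)$.

Differentiating the residual in Lemma 1 now gives
$$\mathcal L_\varepsilon\,\partial_pu_p=\partial_pu_p\;\partial_p\tilde X+O(\varepsilon^2).$$
Apply the Riesz projection for the four small eigenvalues, and factor out the exact null vector $iU$. The other three eigenvalues are those of the Jacobian of (2) plus an $O(\varepsilon^2)$ matrix. By (3), their characteristic polynomial is
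$$\lambda^3+O(\varepsilon^2)\lambda^2+\big[\varepsilon\Phi_{qq}+O(\varepsilon^2)\big]\lambda+\varepsilon^2\Delta+O(\varepsilon^3).$$

A real cubic $\lambda^3+d_2\lambda^2+d_1\lambda+d_0$ with all roots in the closed left half-plane satisfies $0\le d_0\le d_1d_2$. Suppose all three roots had $\operatorname{Re}\lambda\le\kappa\varepsilon$ along a sequence $\varepsilon\to0$. Shifting $\lambda$ by $\kappa\varepsilon$ and passing to the limit would give
$$0\le\Delta+\kappa\Phi_{qq}\le3\kappa\Phi_{qq}.$$
This is false for small $\kappa$. ∎

Nondegeneracy is generic. By parametric transversality, all zeros are simple for $(V+a\cos x+b\sin x,\;W+c)$ for almost every $(a,b,c)$. The rule $V'=C_0W$ escapes Theorem 1 only because it forces $\Delta=0$, which an arbitrarily small error can destroy.

Oscillating beams behave differently. In (11), a closed level curve of $H$ describes a slow periodic exchange between the power and the oscillation amplitude. The second-order divergence decides whether this motion is confined.

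**Theorem 2.** *Let $W\le-\gamma<0$ for large $|x|$, and suppose that some cell $\Omega$ satisfies*
$$\int_\Omega\beta\,dq\,dw\,dy<0. \tag{12}$$
*Then $\Omega$ has a compact neighborhood $\Omega'$ with the following property. For each $K>0$ there are $\varepsilon_0,C>0$ such that, if $\varepsilon<\varepsilon_0$ and*
$$\|u(0)-S_{p_0}\|\le K\varepsilon,\qquad(q_0,v_0/\delta,y_0)\in\Omega',$$
*then the solution of (1) satisfies*
$$\|u(z)-S_{p(z)}\|\le C\varepsilon\qquad\text{for all }z\ge0 .$$
*The point $(q,v/\delta,y)$ stays within $C\delta$ of $\Omega'$ for all $z\ge0$, and within $C\delta$ of $\Omega$ for $z\ge C\varepsilon^{-2}$. In particular, the beam remains trapped and its power stays between two positive constants. The pairs $(V,W)$ satisfying the hypotheses form an open subset of $L^\infty\times L^\infty$.*

*Proof.* Take the shell of Lemma 3 to be $|H-h|\le3s$. Let $\Omega'$ be the region bounded by $H=h-s$, and apply Lemma 2 in the region bounded by $H=h-3s$.

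The errors (7) are amplified by at most $1/\delta$ in the scaled variables. During any stay in the shell, Lemma 3 therefore gives
$$\mathcal H(z_2)-\mathcal H(z_1)\ge c\varepsilon^2(z_2-z_1)-C\delta .$$
So $H$ never falls below $h-s-C\delta$, and Lemma 2 applies for all $z$. The trajectory reaches $\Omega$ within a distance $C\varepsilon^{-2}$. Afterwards, $H$ cannot fall below $h-C\delta$ in the shell.

Openness holds because $\Phi$, $\Gamma_1$ and $\beta$ depend continuously on $(V,W)\in L^\infty\times L^\infty$, in every local $C^k$ norm. ∎

The sign in (12) is sharp. If the integral is positive, the same argument shows that solitons launched on $\partial\Omega$ leave a fixed neighborhood of $\Omega$.

We now turn to design. A launched soliton has net gain where $\Gamma_1>0$. If $W$ is bounded below by a positive constant on an open interval, this holds on any compact subinterval at all sufficiently high powers.

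**Theorem 3.** *Let $W\le-\gamma<0$ for large $|x|$, and suppose that $W$ is not almost everywhere equal to a real-analytic function. Let $\Gamma_1>0$ on a rectangle $|q-q_*|\le d$, $y_1\le y\le y_2$. Let $\mathcal K$ be any compact set of triples $(q,w,y)$ over this rectangle that avoids the line $q=q_*$, $w=0$. Then there is a profile*
$$V=V_0+A\cos(kx+\vartheta),\qquad V_0\in C_c^\infty,$$
*for which $\mathcal K$ lies inside a cell satisfying (12).*

The trap $V_0$ creates the cell, and the grating sets the sign in (12).

*Proof.* *Step 1: a criterion for cells.* Fix $y_-<y_1$ and $y_+>y_2$. On $[y_-,y_+]$ we have $\Gamma_1\le-\gamma+\Gamma_0\mathbf 1_{\{|q|\le R\}}$ for some $R,\Gamma_0>0$. Put $\ell_0=5R\Gamma_0/\gamma$.

Suppose that $\Phi(\cdot,y)$ has a minimum at $\bar q(y)$, that $\Phi_{qq}>0$ for $|q-\bar q(y)|\le\ell_0+1$, and that $|\bar q(y_\pm)|>R+\ell_0$. Label the orbits around the minimum by $y$ and by the distance $\ell$ between their turning points. For an orbit of energy $E$,
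$$H=2\int\Gamma_1f\,dq,\qquad f=\sqrt{2(E-\Phi)} .$$
The function $f$ is concave, so $\int f\ge\frac\ell2\max f$. Hence $H<0$ at $\ell=\ell_0$. Also $H<0$ at $y=y_\pm$, where the orbits lie in $|q|>R$. Finally, $H\to0$ as $\ell\to0$.

Take any compact connected set of these orbits on which $H>0$. By Sard's theorem, choose a regular value $h>0$ below the minimum of $H$ on it. The component of $\{H\ge h\}$ containing the set is compact in $(0,\ell_0)\times(y_-,y_+)$. Filling its holes gives a disc, and the corresponding orbits form a cell containing the set in its interior.

*Step 2: available effective potentials.* Fix a compact rectangle in $(q,y)$. We claim that the $C^3$ closure of $\{\langle V\rangle:V\in C_c^\infty\}$ on it contains
$$\sum_{n\ge1}(-1)^{n-1}g(n\eta)e^{\pm2n\eta q}\qquad\text{for every }g\in C_c^\infty(0,\infty). \tag{13}$$

Let a continuous linear functional annihilate all $\langle V\rangle$. It then annihilates $Q^2/\eta$ for each $x$. Its value on (13), with the plus sign, defines a distribution in $g$ of at most exponential growth, supported away from zero. For $x>q$,
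$$Q^2/\eta=4\sum_{n\ge1}(-1)^{n-1}n\eta\,e^{-2n\eta x}e^{2n\eta q}.$$
So this distribution vanishes on $g(s)=se^{-2sx}$ for all large $x$. By uniqueness of the Laplace transform it is zero. Letting $x\to-\infty$ treats the minus sign, and the Hahn–Banach theorem proves the claim.

*Step 3: the trap.* Choose a smooth function $q_c(y)$ that equals $q_*$ on $[y_1,y_2]$ and satisfies $|q_c(y_\pm)|>R+\ell_0+1$. Fix a rectangle over $[y_-,y_+]$ that extends in $q$ at least $\ell_0+d+2$ beyond the range of $q_c$.

In (13) take
$$g_\pm(s)=\tfrac a2\,e^{-\Lambda s}e^{\mp2sq_c(\ln s)}$$
times a fixed cutoff equal to one on $[e^{y_-},e^{y_+}]$, and add the two sums. Only finitely many $n$ contribute. As $\Lambda\to\infty$, the result is
$$\Phi^*=ae^{-\Lambda\eta}\big[\cosh2\eta(q-q_c(y))+o(1)\big],$$
with the error measured in $C^3$.

For large $\Lambda$, Step 1 applies to $\Phi^*$, and $\mathcal K$ avoids the bottom of the well. Choose $d'>d$ such that $\Gamma_1>0$ still holds for $|q-q_*|\le d'$ and $y\in[y_1,y_2]$. Taking first $\Lambda$ and then $a$ large puts every orbit through $\mathcal K$ inside this enlarged rectangle.

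The orbits inside it whose width is at least a small positive constant form a compact connected set. This set contains $\mathcal K$, and $H>0$ on it. Step 1 gives a cell for $\Phi^*$. By Step 2 and persistence, some $V_0\in C_c^\infty$ has a cell $\Omega_0$ with $\mathcal K$ in its interior.

*Step 4: the function $\mathcal B_0(s)=\int_{\Omega_0}\mathcal B(s;q,y)\,dq\,dw\,dy$ is not analytic.* Choose a point $x_1$ near which $W$ is not analytic. Let $Y_\pm(x,s)$ solve $L_\pm Y_\pm=0$ in the variable $s$, with $Y_\pm=0$ and $\partial_sY_\pm=1$ at $s=x$.

By variation of constants, $R_\pm f(s)$ equals $-\int_{x_1}^sY_\pm(x,s)f(x)\,dx$ plus a term analytic in $s$. That term and its $(q,y)$ derivatives are analytic in a fixed disc. With $\xi=s-x$,
$$Y_+=\xi+\tfrac16(\eta^2-6Q(x)^2)\xi^3+O(\xi^4),$$
and the corresponding kernel of $R_+R_-$ is $Y_2=\xi^3/6+O(\xi^5)$.

Put $P=-Q(x)Q(s)Y_+$. It equals $\eta$ times a function of $\eta(x-q)$ and $\eta(s-q)$, so
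$$(\partial_y-1)P+\partial_q[(x-q)P]=\xi P_s-P.$$
The braces in (4) therefore equal an analytic term plus a Volterra integral of $W$ with kernel
$$\xi P_s-P+2Q_x(x)\,\partial_s[Q(s)Y_2].$$
The $\xi^2$ terms, $-QQ_x$ and $+QQ_x$, cancel. Using $Q_{xx}=\eta^2Q-2Q^3$ and $Q_x^2=\eta^2Q^2-Q^4$, the $\xi^3$ coefficient is
$$-QQ_{xx}-\tfrac13(\eta^2-6Q^2)Q^2+\tfrac43Q_x^2=\tfrac83Q^4>0 .$$

Integration over $\Omega_0$ preserves this sign. Four derivatives in $s$ then give
$$\mathcal B_0''''(s)=\text{analytic}+k_0(s)W(s)+\int_{x_1}^sk_1(x,s)W(x)\,dx,$$
with $k_0>0$ and $k_1$ analytic. If $\mathcal B_0$ were analytic, Picard iteration in a small complex disc would make $W$ analytic near $x_1$. This is a contradiction.

*Step 5: the grating.* Since $\mathcal B_0\in L^1$ is not analytic, its Fourier transform does not decay exponentially. Hence $|\hat{\mathcal B}_0(k)|\ge e^{-o(k)}$ along some sequence $k\to\infty$. Since $\beta$ is linear in $V$, we can choose $\vartheta$ and $A\le e^{o(k)}$ so that $\int_{\Omega_0}\beta\le-1$ for $V=V_0+A\cos(kx+\vartheta)$.

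On the other hand,
$$\langle\cos(kx+\vartheta)\rangle=\frac{\pi k/2\eta}{\sinh(\pi k/2\eta)}\cos(kq+\vartheta).$$
The grating thus changes $\Phi$ by $O(Ae^{-ck})$ in $C^3$. The cell persists as a cell $\Omega\supset\mathcal K$, and the symmetric difference of $\Omega$ and $\Omega_0$ has volume $O(Ae^{-ck})$. Since $|\beta|\le C(1+A)$,
$$\int_\Omega\beta\le-1+C(1+A)Ae^{-ck}<0$$
for large $k$ in the sequence. ∎

If no launch range is prescribed, the trap can be explicit. Suppose $\Gamma_1(q_*,y_*)>0$, and put $x_c=q_*+\Lambda e^{-y_*}$. Take $V_0'=1$ for $x<x_c$ and $V_0'=-e^{2\Lambda}$ for $x>x_c$. Then $\Phi_{qq}>0$, and the bottom of the well is at
$$\bar q(y)=q_*+\Lambda(e^{-y_*}-e^{-y}).$$
For large $\Lambda$, Step 1 applies with $y_\pm=y_*\pm1$, and small orbits at $y_*$ have $H>0$. After $V_0$ is cut off far away, Steps 4 and 5 apply unchanged.

This is a two-slope profile like that of [2], but it acts differently. The bottom of the well moves off the hot spot as the power changes, and this saturates the linear gain. The rule $V'=C_0W$ instead gives $H\equiv0$.

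## Conclusions

In a weak linear gain-loss landscape, the first-order motion of a Kerr soliton preserves volume, and all nondegenerate stationary solitons are unstable. Balance at all distances follows instead from a closed level surface of the gain flux together with inequality (12). This condition is proved for the full wave equation and tolerates small errors in both profiles. For any layered hot spot it can be met over an arbitrarily wide range of powers at which the beam has net gain.

The theorems concern bounded profiles and small $\varepsilon$, so trapped angles are of order $\sqrt\varepsilon$. The threshold $\varepsilon_0$ is not explicit, and the wide-range trap in Theorem 3 may have large amplitude. We have proved confinement to a cell, not convergence to a single periodic orbit.

## References

1. B. A. Malomed, Spatial solitons supported by localized gain, arXiv:1408.3579.
2. Y. Kominis, Dynamic power balance for nonlinear waves in unbalanced gain and loss landscapes, arXiv:1509.00628.
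3. Y. Kominis, Opt. Commun. **334**, 265 (2015).
4. F. G. Mertens, F. Cooper, E. Arévalo, A. Khare, A. Saxena and A. R. Bishop, arXiv:1605.08476.
5. Y. Kominis et al., Chaos Solitons Fractals **118**, 222 (2019).
6. D. A. Zezyulin, A. O. Slobodyanyuk and G. L. Alfimov, arXiv:2104.11920.
7. V. V. Konotop and D. A. Zezyulin, Opt. Lett. **39**, 5535 (2014).
8. J. Yang and S. Nixon, arXiv:1605.02259.
9. S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis and P. G. Kevrekidis, arXiv:2610.36706.
10. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
11. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
12. J. Holmer and M. Zworski, arXiv:0709.0478.
13. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
14. Y. Martel, arXiv:2110.01492, Lemma 2.
15. D. Vainchtein, A. Neishtadt and I. Mezić, On passage through resonances in volume-preserving systems, arXiv:nlin/0604047.
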